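\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Inverse resonance problem for rotating black holes]
{Non-uniqueness in the inverse resonance problem for rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

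\begin{abstract}
We ask whether the resonances (quasinormal frequencies) of a scalar field determine a rotating
black hole. The answer is negative, even if the metric is known outside an arbitrarily thin ring.
We show that:

1) arbitrarily close to every rotating subextremal Kerr--de Sitter metric there are pairs of
non-isometric stationary metrics, equal to it outside such a ring, which have the same resonances
with the same multiplicities; the pairs depend on a free function of two variables,

2) the metrics of a pair also have the same greybody factors, and similar pairs exist near the
Kerr metric,

3) for the Klein--Gordon field with squared mass $2\Lambda/3$, a slowly rotating Kerr--de Sitter
metric itself has the same resonances as an analytic metric which is nowhere Einstein.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the inverse resonance problem for rotating black holes. Resonances, also called
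quasinormal frequencies, are the frequencies of the damped waves emitted by a disturbed black
hole. Black hole spectroscopy is the attempt to read off the geometry from them
(see \cite{BCS,FV}). Our model is the Kerr--de Sitter metric $g$ with cosmological constant
$\Lambda=3$, mass $M>0$ and rotation parameter $a$. Its inverse is given by
\begin{equation}\label{kds}
\Sigma\,g^{-1}=\Delta\,\pa_r^2-\frac{K^2}{\Delta}+\Delta_\theta\,\pa_\theta^2
+\frac{\Xi^2}{\Delta_\theta\sin^2\theta}\,(a\sin^2\theta\,\pa_t+\pa_\phi)^2,
\end{equation}
where $\Xi=1+a^2$, $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+a^2\cos^2\theta$ and
$$
\Delta=(r^2+a^2)(1-r^2)-2Mr,\qquad K=\Xi\big((r^2+a^2)\pa_t+a\pa_\phi\big).
$$
The volume density is $\Xi^{-2}\Sigma\sin\theta$. We always assume that $g$ is
\emph{subextremal}, that is, $\Delta$ has four real zeros $r_0<r_1<r_2<r_3$. The
\emph{exterior} is the region $r_2<r<r_3$ between the event and cosmological horizons.
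Let $r_*$ be the zero of $\Delta'$ in $(r_2,r_3)$. We use the commuting Killing fields
$$
\Phi=\pa_\phi,\qquad T=\pa_t+\frac{a}{r_*^2+a^2}\,\pa_\phi,\qquad
\Theta_j=\frac{K(r_j)}{\Delta'(r_j)}.
$$
The field $T$ is timelike near $r=r_*$. We have $K/\Delta=\sum_j\Theta_j/(r-r_j)$ and
$\sum_j\Theta_j=0$.

Choose coordinates $(\tau,r,\theta,\vp)$ in which $T=\pa_\tau$, $\Phi=\pa_\vp$ and the old field
$\pa_r$ becomes $\pa_r+h(r)$. Here $h$ is a combination of $T$ and $\Phi$ such that
$h-\frac{\Theta_2}{r-r_2}+\frac{\Theta_3}{r-r_3}$ is analytic on $[r_2,r_3]$. For small $\delta>0$
the metric then extends analytically across both future horizons to
$$
\R_\tau\times X,\qquad X=[r_2-\delta,r_3+\delta]\times S^2 .
$$
A metric on $\R\times X$ is called \emph{stationary} if it does not depend on $\tau$.

\begin{definition*}
Let $g'$ be a stationary Lorentzian metric on $\R\times X$. The multiplicity of $\om\in\C$ for
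$\Box_{g'}-\mu^2$ is the dimension of the space of solutions of $(\Box_{g'}-\mu^2)u=0$ of the form
$$
u=e^{-i\om\tau}\sum_{j=0}^n\tau^ju_j,\qquad u_j\in C^\infty(X),\quad n\ge0 .
$$
If it is positive, then $\om$ is a resonance.
\end{definition*}

This notion does not depend on the choice of $h$. We consider two uniqueness questions.
\begin{enumerate}[label=(\roman*)]
\item \emph{The local problem.} Suppose that a stationary metric equals $g$ outside a spatially
compact part of the exterior, so that only the surroundings of the black hole are unknown.
Do the resonances determine it?
\item \emph{The global problem.} Do the resonances distinguish $g$ itself from all other
stationary metrics with two regular horizons?
\end{enumerate}
We show that the answer to (i) is negative for every $a\ne0$. It stays negative if the metric is
arbitrarily close to $g$ and the greybody factors are added to the data. We also give a negative
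answer to (ii) for small $a\neq0$ and $\mu^2=2$.

Both results come from one property of tridiagonal matrices: a scalar factor can be moved from
an off-diagonal entry to the opposite one without changing the spectrum. For (i) the index of the
matrix is the azimuthal number, and for (ii) it is the degree of a radial monomial.

We now describe earlier work. For the mathematical theory of black hole resonances see
\cite{SZ,Dy,V,PV} and the book \cite{DZ}. Uniqueness is known within some families with finitely
many parameters. Uhlmann and Wang \cite{UW} recover the mass of a de Sitter--Schwarzschild
black hole from one resonance, and Li \cite{Li} recovers the Kerr--de Sitter parameters locally
from labelled resonances of high frequency.

The closest negative results come from a hidden symmetry of the separated radial equation. It goes
back to Whiting \cite{W} and to Aminov, Grassi and Hatsuda \cite{AGH}. For Kerr--de Sitter it was
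proved by Casals and Teixeira da Costa \cite{CT}, and Hollands, Ishibashi and Zahn \cite{HIZ}
interpreted it as a passage to a scalar equation on a dual spacetime. The recent preprint
\cite{FD} uses this symmetry to exhibit different black holes with identical quasinormal modes,
for example a Reissner--Nordstr\"om and a Kaluza--Klein black hole. These partners are explicit
separable metrics, and in the example just named they differ in mass and in greybody factors.
They do not address (i), and we know of no earlier counterexample to (i). Our construction for (i)
uses neither the hidden symmetry nor separation of variables. Our answer to (ii) does rest on the
hidden symmetry. What we add there is a partner which is regular on the axis and on both horizons,
carries the same field equation with constant mass, and has the same multiplicity at every complex
frequency.

Several devices used below are known in other settings. Replacing a factor of an off-diagonal
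entry by its conjugate produces the isoresonant potentials on the line, see \cite{Z,K} for
Schr\"odinger operators and \cite{KM} for Dirac operators. Rotation symmetry is used to build
isoresonant Riemannian metrics in \cite{GPS} and complex potentials in \cite{Ch}. Isospectral
metrics are distinguished by the maximum of the scalar curvature in \cite{GGSWW}. Three-term
recurrences for quasinormal modes are due to Leaver \cite{Le}, and the symmetry of the products
of their coefficients is the main tool of \cite{CT}.

\section{Main results}

Write $V\odot W=\frac12(V\otimes W+W\otimes V)$. For a small symmetric contravariant $2$-tensor $k$
we define a Lorentzian metric $g[k]$ by
$$
g[k]^{-1}=J^{-1}(g^{-1}+k),\qquad J=\det(I+kg)^{1/2}.
$$
Its volume form is $J$ times that of $g$. Hence, with $\dv$ the divergence of $g$,
\begin{equation}\label{box}
J\,\Box_{g[k]}u=\Box_gu+\dv(k\,du).
\end{equation}
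Let $O\subset(r_2,r_3)\times(0,\pi)$ be any nonempty open set of points $(r,\theta)$ at which $T$
is timelike. For a complex function $\psi\in C_0^\infty(O)$ put
\begin{equation}\label{pair}
g_\pm=g[\ve k_\pm],\qquad k_\pm=\Re\big(\psi e^{i\vp}\,T\odot(\Phi\pm iT)\big).
\end{equation}
These metrics are stationary. They equal $g$ outside the ring swept out by the support of $\psi$,
and they tend to $g$ in $C^\infty$ as $\ve\to0$. Our first result solves the local problem.

\begin{theorem}\label{t1}
Let $g$ be a subextremal Kerr--de Sitter metric with $a\ne0$. For each $\psi\in C_0^\infty(O)$ and
all small $\ve>0$ the following statements hold.
\begin{enumerate}[label=\roman*)]
\item The operators $\Box_{g_+}$ and $\Box_{g_-}$ have the same resonances in $\C$, with the same
finite multiplicities.
\item For each $\om\in\R$ there are numbers $c_m$, $|c_m|=1$, such that the map
$$
e^{-i\om\tau}\sum_{m\in\Z}v_m(r,\theta)e^{im\vp}\ \longmapsto\
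e^{-i\om\tau}\sum_{m\in\Z}c_mv_m(r,\theta)e^{im\vp}
$$
is a bijection from the smooth solutions of $\Box_{g_+}u=0$ of frequency $\om$ in the exterior onto
those of $\Box_{g_-}u=0$.
\item If $\psi$ belongs to a certain nonempty $C^2$-open subset of $C_0^\infty(O)$, then the scalar
curvatures of $g_+$ and $g_-$ have different maxima. In particular, $g_+$ and $g_-$ are not
isometric.
\end{enumerate}
\end{theorem}

\begin{remark}
1) The map in ii) multiplies the incoming and outgoing amplitudes of each partial wave by a phase.
Thus all transition probabilities between partial waves, and in particular the greybody factors,
are the same for $g_+$ and $g_-$.

2) The scalar field is a test field. The metrics $g_\pm$ are not vacuum solutions inside the ring,
and we impose no energy condition there.
\end{remark}

Formula \eqref{pair} also makes sense for the Kerr metric, with $T=\pa_t$ and with $O$ outside the
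ergoregion. In this case we call $\om$ a resonance if the wave equation has a solution
$e^{-i\om\tau}v\ne0$ which is smooth across the future event horizon and whose azimuthal components
are all outgoing at infinity. We only use that being outgoing is a linear condition on each
component near infinity.

\begin{corollary}\label{c1}
Let $g$ be a Kerr metric with $0<|a|<M$. Then ii) and iii) of Theorem \ref{t1} hold, and $g_+$,
$g_-$ have the same resonances outside the imaginary axis.
\end{corollary}

Our second result concerns the global problem.

\begin{theorem}\label{t2}
Let $0<M<1/\sqrt{27}$. For every sufficiently small $a\ne0$ and all small $\delta$ there is a real
analytic Lorentzian metric $\tilde g$ on $\R\times X$, invariant under $T$ and $\Phi$, such that:
\begin{enumerate}[label=\roman*)]
\item the hypersurfaces $r=r_2$ and $r=r_3$ are Killing horizons of $\tilde g$;
\item $\Box_{\tilde g}-2$ and $\Box_g-2$ have the same resonances in $\C$, with the same
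multiplicities;
\item $\tilde g$ is not Einstein on any open set, so it is nowhere locally isometric to a
Kerr--de Sitter metric.
\end{enumerate}
\end{theorem}

\begin{remark}
1) To first order in $a$, the metric $\tilde g$ is obtained from $g$ by adding
$a(r-3M)/(Mr^2)$ to the angular velocity of frame dragging.

2) The value $\mu^2=2=2\Lambda/3$ is essential for our proof. We do not know whether $g$ itself has
a partner for other values of $\mu$.
\end{remark}

\section{Preliminaries}

\subsection{Multiplicities}
Let $F(\om)$ be a family of operators, holomorphic near $\om_0$. Denote by $\cN(F,\om_0)$ the space
of finite sums $v(\om)=\sum_{j\ge1}(\om-\om_0)^{-j}v_j$ such that $F(\om)v(\om)$ has no pole at
$\om_0$. Put $\nu(F,\om_0)=\dim\cN(F,\om_0)$. We need three standard facts, see \cite{GS} or
\cite[Appendix C]{DZ}.
\begin{enumerate}[label=(N\arabic*)]
\item The number $\nu$ does not change if $F$ is multiplied, on either side, by a holomorphic family
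with a holomorphic inverse.
\item If $F$ is a square matrix, then $\nu$ is the order of the zero of $\det F$.
\item Let $F$ be Fredholm on a closed disc and invertible on its boundary. Then the sum of $\nu$
over the disc is finite and does not change under small holomorphic perturbations of $F$.
\end{enumerate}
A differential operator $\mathcal P$ on $\R\times X$ which commutes with $T$ defines the family
$F(\om)=e^{i\om\tau}\mathcal Pe^{-i\om\tau}$ on $C^\infty(X)$. Taking the residue of
$e^{-i\om\tau}v(\om)$ at $\om_0$, we see that $\nu(F,\om_0)$ is the multiplicity defined in the
Introduction.

\subsection{Fredholm theory}
Let $P(\om)$ be the family defined by $\Box_g$, and let
$$
\cX^s=\{v\in H^s(X)\mid P(0)v\in H^{s-1}(X)\}
$$
carry the graph norm. Here $H^s(X)$ consists of restrictions from a larger manifold. The following
result is due to Vasy \cite{V} and, in the full subextremal range and with our choice of $T$, to
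Petersen and Vasy \cite{PV}.

\begin{theorem}\label{pv}
There is $c>0$ such that for each $s\ge1$ the family $P(\om):\cX^s\to H^{s-1}(X)$ is Fredholm for
$\Im\om>-c(s-\frac12)$ and is invertible at some point of the upper half-plane.
\end{theorem}

Thus $P(\om)$ has index zero and is invertible outside a discrete set.

\begin{lemma}\label{l1}
Let $W(\om)$ be a first order differential operator on $X$, polynomial in $\om$, whose coefficients
are smooth and compactly supported in the region where $T$ is timelike. Then
$W(\om):\cX^s\to H^{s-1}(X)$ is compact. For small $\ve$ and every $s\ge1$, the family
$F=P+\ve W$ has a meromorphic inverse in the half-plane of Theorem \ref{pv}, and the spaces
$\cN(F,\om_0)$ formed in $\cX^s$ and in $C^\infty(X)$ coincide.
\end{lemma}

\begin{proof}
The operator $P(0)$ is elliptic where $T$ is timelike. Hence elements of $\cX^s$ lie in
$H^{s+1}_{loc}$ there, which gives compactness. So $F$ is Fredholm of index zero. Take $\om_*$ with
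$\Im\om_*>0$ such that $P(\om_*)$ is invertible for $s=1$. For small $\ve$ the same holds for
$F(\om_*)$. Then $F(\om_*)$ is injective, and so invertible, for every $s\geq1$. By the analytic
Fredholm theorem $F^{-1}$ is meromorphic, and its polar coefficients have finite rank.

The inverses for different $s$ agree on $C^\infty(X)$, which is dense. Therefore the ranges of the
polar coefficients lie in $C^\infty(X)$. Each $v\in\cN(F,\om_0)$ is the polar part of $F^{-1}(Fv)$
with $Fv$ holomorphic, so its coefficients are smooth.
\end{proof}

\section{Tridiagonal operators}

\subsection{The azimuthal matrix}
In this subsection $g$ can be any Lorentzian metric invariant under $T$ and $\Phi$. We insert a
parameter $\beta>0$ in \eqref{pair}:
$$
k_\pm=\Re(f\,T\odot Z_\pm),\qquad f=\psi e^{i\vp},\qquad Z_\pm=\Phi\pm i\beta T .
$$
Let $W_\pm(\om)$ be the family defined by $u\mapsto\dv(k_\pm du)$. Put
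$$
q_\pm(m)=m+\tfrac12\mp i\beta\om,\qquad E_\beta=\tfrac i\beta\big(\Z+\tfrac12\big).
$$
For $\om\notin E_\beta$ define $c_m(\om)$, $m\in\Z$, by
\begin{equation}\label{cm}
c_0=1,\qquad c_{m+1}\,q_+(m)=c_m\,q_-(m).
\end{equation}
Let $U(\om)$ multiply the $m$-th azimuthal component by $c_m(\om)$. (This is the classical
intertwining operator of the principal series of $SL(2,\R)$.)

\begin{lemma}\label{l2}
The families $U^{\pm1}$ act on smooth functions and are holomorphic in $\C\setminus E_\beta$.
They satisfy
$$
U(P+\ve W_+)=(P+\ve W_-)U .
$$
If $\om\in\R$, then $|c_m|=1$ for all $m$.
\end{lemma}

\begin{proof}
We have $q_-(m)/q_+(m)=1+O(1/|m|)$. Hence $c_m^{\pm1}$ grow at most polynomially in $m$, locally
uniformly in $\om\notin E_\beta$. The azimuthal components of a smooth function decay rapidly with
all derivatives, so the first claim follows. For real $\om$ we have $q_-=\overline{q_+}$, which
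gives the last claim.

The fields $T$, $Z_\pm$ commute and are divergence free, and $Tf=0$, $Z_\pm f=if$. Therefore
$$
\dv(f\,T\odot Z_\pm\,du)=\tfrac12\big(T(fZ_\pm u)+Z_\pm(fTu)\big)=f\,T\big(Z_\pm+\tfrac i2\big)u .
$$
The conjugate tensor gives $\bar f\,T(Z_\mp-\frac i2)u$. Thus for $v=\sum v_me^{im\vp}$ we get
\begin{equation}\label{W}
(W_\pm v)_m=\frac\om2\Big(\psi\,q_\pm(m-1)\,v_{m-1}+\bar\psi\,q_\mp(m)\,v_{m+1}\Big).
\end{equation}
By \eqref{cm}, $c_mq_+(m-1)=c_{m-1}q_-(m-1)$ and $c_mq_-(m)=c_{m+1}q_+(m)$. This means that
$UW_+=W_-U$. Finally, $P$ commutes with rotations, and so with $U$.
\end{proof}

Next we compare the curvatures of $g_\pm$.

\begin{lemma}\label{l3}
Let $\operatorname{Ric}g=\Lambda g$, $\beta=1$ and $w_\pm=g(T,Z_\pm)$. Then the scalar curvature of
$g_\pm$ equals $4\Lambda+\ve\Re\sigma_\pm+O(\ve^2)$ uniformly, where
$$
\sigma_\pm=-\tfrac12\dv(w_\pm\nabla f)-\Lambda w_\pm f .
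$$
\end{lemma}

\begin{proof}
The derivative of $g[\ve k]$ at $\ve=0$ is $\dot g=-k+\frac12(\tr k)g$, with indices lowered by
$g$, and $\tr\dot g=\tr k$. So the derivative of the scalar curvature is
$$
\dv\dv\dot g-\Box_g\tr\dot g-\Lambda\tr\dot g=-\dv\dv k-\tfrac12\Box_g\tr k-\Lambda\tr k .
$$
Take $k=f\,T\odot Z$ with $Z=Z_\pm$, $w=w_\pm$. Then $\tr k=fw$. Commuting Killing fields satisfy
$\nabla_TZ=\nabla_ZT=-\frac12\nabla w$. Hence $\dv k=\frac12(Zf)T-\frac12f\nabla w$ and
$\dv\dv k=-\frac12\dv(f\nabla w)$. Substituting this and taking the real part, we get the claim.
\end{proof}

\subsection{The radial matrix}
We return to the metric \eqref{kds}. Put
$$
\rho=r-r_1,\qquad z=\frac{(r_3-r_1)(r-r_2)}{(r_3-r_2)(r-r_1)},\qquad b=z(r_0)>1,\qquad
D=z(z-1)(z-b).
$$
The horizons are $z=0$ and $z=1$. With $z'=dz/dr$ we have $\Delta z'^2=\kappa D$ for a constant
$\kappa>0$. Let
$$
N=\frac{\Theta_2}{z}+\frac{\Theta_3}{z-1}+\frac{\Theta_0}{z-b},\qquad H=\frac{2\Theta_2}{z}-N .
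$$
Then $Nz'=K/\Delta$, and from now on we use the admissible choice $h=Hz'$. Define the tensor
\begin{equation}\label{k}
k=\frac{2\kappa}{\Sigma}\,\Theta_1\odot\big((b-z^2)\pa_z-2z\Theta_2\big)
\end{equation}
and the operators
\begin{align*}
L&=(\pa_z+H)D(\pa_z+H)-DN^2+\tfrac16D'',\\
\tilde L&=L+\Theta_1\big(2(b-z^2)\pa_z-2z-4z\Theta_2\big).
\end{align*}

\begin{lemma}\label{l4}
Let $\mathcal P=\Box_g-2$ and $\tilde{\mathcal P}u=\mathcal Pu+\dv(k\,du)$. Then
\begin{equation}\label{sep}
\rho\Sigma\,\mathcal P\rho^{-1}=\kappa L+\cA,\qquad
\rho\Sigma\,\tilde{\mathcal P}\rho^{-1}=\kappa\tilde L+\cA,
\end{equation}
where
$$
\cA=\frac1{\sin\theta}\pa_\theta\Delta_\theta\sin\theta\,\pa_\theta
+\frac{\Xi^2(a\sin^2\theta\,\pa_t+\Phi)^2}{\Delta_\theta\sin^2\theta}
-2a^2\cos^2\theta-\frac{1-a^2}3 .
$$
Moreover, for $j\ge0$,
$$
Lz^j=A_jz^{j+1}+B_jz^j+C_{j-1}z^{j-1},\qquad
\tilde Lz^j=\tilde A_jz^{j+1}+B_jz^j+\tilde C_{j-1}z^{j-1},
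$$
where $B_j=-(1+b)j^2+O(j)$ and, with $n=j+1$,
\begin{equation}\label{AC}
\begin{aligned}
A_j&=(n+2\Theta_2)(n+2\Theta_2+2\Theta_1),&\quad C_j&=bn(n+2\Theta_2),\\
\tilde A_j&=(n+2\Theta_2)^2,&\tilde C_j&=bn(n+2\Theta_2+2\Theta_1).
\end{aligned}
\end{equation}
In particular, $A_jC_j=\tilde A_j\tilde C_j$.
\end{lemma}

\begin{proof}
Let $x=1/\rho$. For any polynomial $\Delta$ of degree at most four and $G(x)=x^4\Delta$,
$$
\rho\big(\pa_r\Delta\pa_r+\tfrac16\Delta''\big)\rho^{-1}=\pa_xG\pa_x+\tfrac16G''(x).
$$
Indeed, if $\Delta=\rho^l$, then both sides map $\rho^p$ to
$\big(p^2+(l-3)p+\frac16(l-3)(l-4)\big)\rho^{p+l-2}$. Since $z$ is an affine function of $x$, the
right side equals $\kappa(\pa_zD\pa_z+\frac16D'')$. We also have $K^2/\Delta=\kappa DN^2$ and
$\frac16\Delta''=-2r^2+\frac13(1-a^2)$. Replacing $\pa_r$ by $\pa_r+h$, we obtain the first identity
in \eqref{sep}. With $\eta=\kappa(b-z^2)/z'$ we have
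$$
\Sigma\dv(k\,du)=\Theta_1(2\eta\pa_r+\eta'-4\kappa z\Theta_2)u,\qquad
\eta'-\frac{2\eta}\rho=-2\kappa z ,
$$
because $z'$ is a constant multiple of $\rho^{-2}$. This gives the second identity.

Write $L=\pa_zD\pa_z+\frac16D''+2Y\pa_z+Y'+V$, where
$$
Y=DH=y_2z^2+y_1z+y_0,\qquad V=D(H^2-N^2)=v_1z+v_0 .
$$
Using $\sum\Theta_j=0$, we find $y_0=b\Theta_2$, $y_2=2\Theta_2+\Theta_1$ and
$v_1=4\Theta_2(\Theta_1+\Theta_2)$. Applying $L$ to $z^j$, we get
\begin{gather*}
A_j=n^2+2y_2n+v_1,\qquad C_j=bn^2+2y_0n,\\
B_j=-(1+b)\big(jn+\tfrac13\big)+(2j+1)y_1+v_0 .
\end{gather*}
This is the first line of \eqref{AC}. The second line follows from
$(\tilde L-L)z^j=2bj\Theta_1z^{j-1}-2\Theta_1(n+2\Theta_2)z^{j+1}$.
\end{proof}

The factor moved in \eqref{AC} vanishes at some frequencies. The next lemma allows this.

\begin{lemma}\label{l5}
Let the scalars $A_j,C_j$ and the $p\times p$ matrices $B_j$ be holomorphic near $\om_0$, and let
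$j^{-2}(A_j,B_j,C_j)\to(1,-(1+b)I,b)$ uniformly, where $b>1$. Consider
$$
(Fv)_j=A_{j-1}v_{j-1}+B_jv_j+C_jv_{j+1},\qquad j\ge0,\quad v_{-1}=0,
$$
on sequences in $\C^p$ with $\sup b^{j/2}|v_j|<\infty$. Then $\nu(F,\om_0)$ depends only on the
functions $B_j$ and $A_jC_j$.
\end{lemma}

\begin{proof}
Use $b^{j/2}v_j$ as unknowns and multiply the $j$-th row by $b^{j/2}(j+1)^{-2}$. We get a bounded
family on $\ell^\infty(\C^p)$ whose three diagonals tend to $\sqrt b$, $-(1+b)$, $\sqrt b$. Split it
into blocks $F_{il}$ according to $j\le j_0$ and $j>j_0$. Since $2\sqrt b<1+b$, for large $j_0$ the
block $F_{22}$ is inverted by the Neumann series around its diagonal. By (N1) and (N2), $\nu$ is the
order of the zero of $\det S$, where $S=F_{11}-F_{12}F_{22}^{-1}F_{21}$.

The term $F_{12}F_{22}^{-1}F_{21}$ affects only the last diagonal block of $F_{11}$. It is a sum over
closed paths in $\Z$. Such a path crosses each edge equally often in both directions, so the sum
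involves only $B_j$ and $A_jC_j$. Finally, $S$ is a finite block tridiagonal matrix with scalar
off-diagonal blocks. Its determinant depends on these scalars only through the products of opposite
ones. This follows by a diagonal similarity when they are nonzero, and by continuity in general.
\end{proof}

\begin{lemma}\label{l6}
If $\delta$ is small, then each $\om_0\in\C$ has the same multiplicity for $\mathcal P$ and
$\tilde{\mathcal P}$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that the range $I_\delta$ of $z$ on $X$ lies in $(-\sqrt b,\sqrt b)$. Let $\cN$
be the space $\cN(\cdot,\om_0)$ of either operator in \eqref{sep}. On the $m$-th azimuthal component
the fields $\Theta_j$ act as scalars, affine in $\om$. There $\cA(\om)$ is the restriction of a fixed
self-adjoint elliptic operator on $S^2$, plus multiplication by a smooth function which is polynomial
in $\om$. To each eigenvalue $\lambda$ of $\cA(\om_0)$ corresponds a Riesz projection
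$\Pi_{m\lambda}(\om)$ of finite rank, holomorphic near $\om_0$. Taking the polar part of
$\Pi_{m\lambda}v$ defines projections of $\cN$ onto independent subspaces $\cN_{m\lambda}$.

By the Keldysh theorem \cite[Ch.~V, \S10]{GK}, the root vectors of $\cA(\om_0)^*$ are complete. Hence,
if all projections of some $v\in\cN$ vanish, then its most singular coefficient vanishes, and so
$v=0$. Therefore $\dim\cN=\sum\dim\cN_{m\lambda}$, and it suffices to compare the summands.

In a holomorphic basis of the range of $\Pi_{m\lambda}$ the operator $\cA$ is a $p\times p$ matrix.
The coefficients of an element of $\cN_{m\lambda}$ then form a smooth solution on $I_\delta$ of a
finite linear system of ordinary differential equations. Its only finite singular points are $0,1,b$,
and they are regular. At such a point formal power series solutions converge and flat solutions
vanish. So the solution is holomorphic near $I_\delta$, and hence in the disc $|z|<b$. In particular
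its Taylor coefficients at $0$ satisfy $\sup b^{j/2}|v_j|<\infty$. Conversely, such coefficients
define a smooth function on $I_\delta$. Thus $\dim\cN_{m\lambda}$ is the number $\nu$ of
Lemma \ref{l5}, with diagonal blocks $B_j+\kappa^{-1}\cA$. By Lemma \ref{l4}, it is the same for both
operators.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
By \eqref{box}, the operators $J_\pm\Box_{g_\pm}$ define the families $F_\pm=P+\ve W_\pm$ with
$\beta=1$. Statement ii) is therefore contained in Lemma \ref{l2}.

i) By \eqref{W}, Lemma \ref{l1} applies to $W_\pm$, with a bound for $\ve$ which is uniform for
$\beta$ near $1$. So the resonances are discrete and have finite multiplicities. By Lemma \ref{l2}
and (N1),
\begin{equation}\label{eq}
\nu(P+\ve W_+,\om)=\nu(P+\ve W_-,\om),\qquad\om\notin E_\beta .
\end{equation}
Now let $\om_0\in E_1$. Take a closed disc $\mathbb D$ of radius less than $\frac12$ around $\om_0$
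which contains no other resonance of $g_\pm$. Fix $s$ so that $\mathbb D$ lies in the half-plane of
Theorem \ref{pv}. For $\beta$ near $1$ the only point of $E_\beta$ in $\mathbb D$ is
$\om_1=\om_0/\beta$. We can choose $\beta$ arbitrarily close to $1$ so that $P(\om_1)$ is invertible.
Since $W_\pm(\om_1)$ are compact, we can then choose $\ve'$ arbitrarily close to $\ve$ so that both
operators $P(\om_1)+\ve'W_\pm(\om_1)$ are invertible. For these parameters \eqref{eq} shows that the
two families have the same total multiplicity in $\mathbb D$. By (N3), these totals are
$\nu(F_\pm,\om_0)$. This proves i).

iii) Since $g(T,T)<0$ on $O$, we can write $w_\pm=|w|e^{\pm i\gamma}$ with a smooth real function
$\gamma(r,\theta)$ and $|w|>0$. We claim that $d\gamma\not\equiv0$ on $O$. Otherwise, by analyticity,
$g(T,\Phi)$ is a constant multiple of $g(T,T)$ in the whole exterior. On the axis $\Phi=0$ and $T$ is
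timelike, so the constant is zero. But $g(T,\Phi)$ is a nonzero multiple of $a\sin^2\theta$ at $r=r_*$.
This proves the claim.

Thus $e=g(\nabla\gamma,\nabla\gamma)$ is positive on the support of some nonzero function
$0\le\chi\in C_0^\infty(O)$. Take $\psi=\chi\exp(in\gamma)$ with large $n$. Lemma \ref{l3} gives
$\sigma_\pm=-\frac12w_\pm(p_1\pm p_2)$, where
\begin{align*}
p_1&=\Box_gf+g(\nabla\log|w|,\nabla f)+2\Lambda f
=\big(-n^2\chi e+O(n)\big)\exp(in\gamma+i\vp),\\
p_2&=i\,g(\nabla\gamma,\nabla f)=\big(-n\chi e+O(1)\big)\exp(in\gamma+i\vp).
\end{align*}
Consequently,
$$
|\sigma_-|=\tfrac12n^2|w|\chi e+O(n),\qquad
|\sigma_+|^2-|\sigma_-|^2=n^3(|w|\chi e)^2+O(n^2).
$$
By the first formula, $|w|\chi e$ is bounded below, uniformly for large $n$, at a maximum point of
$|\sigma_-|$. By the second, $\max|\sigma_+|>\max|\sigma_-|$ for large $n$. This inequality defines a
$C^2$-open set of functions $\psi$. Since $\sigma_\pm$ depend on $\vp$ only through the factor
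$\exp(i\vp)$, the maximum of the scalar curvature of $g_\pm$ is
$4\Lambda+\ve\max|\sigma_\pm|+O(\ve^2)$. This proves iii).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c1}]
Lemmas \ref{l2} and \ref{l3} hold for the Kerr metric, with $\Lambda=0$, and
$g(T,\Phi)\not\equiv0$ because $a\neq0$. So the proofs of ii) and iii) are unchanged. If
$\om\notin i\R$, then $\om\notin E_1$. The maps $U(\om)^{\pm1}$ preserve smoothness and multiply each
azimuthal component by a constant. Hence they carry the resonant states of one metric to those of
the other.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
The zeros $r_j$ are analytic functions of $a^2$, and $r_1=O(a^2)$. Hence
\begin{equation}\label{th1}
\Theta_1=-\frac a{2M}\,\Phi+O(a^2).
\end{equation}
So the tensor \eqref{k} is $O(a)$, and $g[k]$ is an analytic Lorentzian metric for small $a$. At
$a=0$ the field $\Phi$ is orthogonal to $\pa_z$ and $\Theta_2$. Therefore $J=1+O(a^2)$.

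We look for $\tilde g=\Omega^2g[k]$ with $\Omega=\Omega(r,\theta)>0$. By \eqref{box},
$\tilde{\mathcal P}=J\Box_{g[k]}-2$. In four dimensions
$\Omega^3\Box_{\tilde g}u=\Box_{g[k]}(\Omega u)-u\,\Box_{g[k]}\Omega$. Hence
$$
J\Omega^3(\Box_{\tilde g}-2)u=\tilde{\mathcal P}(\Omega u)
-u\big(\tilde{\mathcal P}\Omega+2J\Omega^3\big).
$$
Thus ii) follows from Lemma \ref{l6} once $\tilde{\mathcal P}\Omega+2J\Omega^3=0$. With
$y=\cos\theta$ this equation reads
\begin{equation}\label{yam}
\pa_r\Delta\pa_r\Omega+\pa_y(1-y^2)(1+a^2y^2)\pa_y\Omega-2\Sigma\Omega+2\Sigma J\Omega^3=0 .
\end{equation}

Firstly, we solve \eqref{yam}. Map $[r_2,r_3]$ affinely onto the interval $-1\le x\le1$, and regard
$x,y$ as the height functions on $S^2\times S^2$. The differential part of \eqref{yam} is the
restriction of the elliptic operator
$$
\dv_1\big((r-r_0)(r-r_1)\nabla_1\big)+\dv_2\big((1+a^2y^2)\nabla_2\big)
$$
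to functions invariant under the axial rotations of both spheres. At $a=0$ the function $\Omega=1$
is a solution, and the linearization is $\pa_r\Delta\pa_r+\pa_y(1-y^2)\pa_y+4r^2$. We show that it
has no invariant kernel. Expanding in Legendre polynomials of $y$, we have to consider real smooth
solutions on $[r_2,r_3]$ of
$$
-(\Delta u')'+\big(\ell(\ell+1)-4r^2\big)u=0,\qquad\Delta=r^2-r^4-2Mr .
$$
If $\ell\ge1$, then $u=0$, because
$$
0\ge\int\big(\Delta u'^2+(2-4r^2)u^2\big)dr
=\int\Big(r^2\Delta\big((u/r)'\big)^2+\frac{2M}ru^2\Big)dr .
$$
If $\ell=0$, then $v=u'$ satisfies $(r^{-2}(\Delta v)')'+4v=0$. Multiplying by $\Delta v$ and
integrating by parts, we get
$$
\int\Big(\frac{\Delta^2}{r^2}\,v'^2+\frac{2(r-2M)}{r^3}\,\Delta v^2\Big)dr=0 .
$$
Since $r-2M\ge r^3>0$ on $[r_2,r_3]$, we have $v=0$, and then $u=0$.

The linearization is self-adjoint, so it is invertible from invariant $C^{2,1/2}$ functions to
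invariant $C^{0,1/2}$ functions. The implicit function theorem and elliptic estimates give an
invariant solution with $\Omega=1+O(a^2)$ in $C^\infty$. It is analytic on $S^2\times S^2$ by
\cite{Mo}. By invariance, near a pole of either sphere it is a power series in $1-x^2$ or $1-y^2$,
respectively. So it extends analytically to a neighbourhood of the square $|x|,|y|\le1$, where it
still solves \eqref{yam}. This defines $\tilde g$ for small $\delta$ and proves ii).

Secondly, the $\tilde g$-gradient of $z$ is a positive multiple of $D\pa_z+DH+(b-z^2)\Theta_1$. This
field equals $b(\Theta_2+\Theta_1)$ at $z=0$ and $(b-1)(\Theta_3+\Theta_1)$ at $z=1$. These are
nonvanishing Killing fields tangent to the two hypersurfaces, which proves i).

Thirdly, we prove iii). By \eqref{sep}, $\Sigma(g^{-1}+k)$ is the second order part of
$\kappa\tilde L+\cA$. In the exterior we complete the square in $\pa_z$, and remove the cross terms
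by adding functions of $r$ to $\tau$ and $\vp$. The resulting expression differs from \eqref{kds} by
$$
-2\kappa\,\Theta_1\big((b-z^2)H+2z\Theta_2\big)+O(a^2).
$$
At $a=0$ the product $\kappa DN=Kz'$ is constant, so $N=b\Theta_2/D$ and
$(b-z^2)H+2z\Theta_2=D'N$. Moreover, at $a=0$,
$$
\kappa D'N=r^4\Big(\frac\Delta{r^4}\Big)'\,\frac K\Delta=-2(r-3M)\frac{r^2}\Delta\,\pa_t .
$$
Using \eqref{th1} and $J,\Omega=1+O(a^2)$, we find, in $C^\infty$ on compact subsets of the exterior,
\begin{gather*}
r^2\tilde g^{-1}=\Delta\pa_r^2-\frac{r^4}\Delta(\pa_t+\varpi\Phi)^2+g_{S^2}^{-1}+O(a^2),\\
\varpi=a\Big(1+\frac{2M}{r^3}+\frac{r-3M}{Mr^2}\Big).
\end{gather*}
For an Einstein metric, the Komar integral $\int *\,d\Phi^\flat$ has the same value on all spheres
$t,r=\mathrm{const}$. For $\tilde g$ it equals $Cr^4\varpi'+O(a^2)$ with an absolute constant
$C\ne0$. But $r^4\varpi'=a(6r-6M-r^2/M)$ is not constant. So $\tilde g$ is not Einstein for small
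$a\ne0$. Being analytic, it is not Einstein on any open set.
\end{proof}

\end{document}
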